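# Stochastic resonance for two competing species: the signal-to-noise ratio and the shift of its maximum for any noise color

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the signal-to-noise ratio (SNR) of two competing species that obey Lotka-Volterra equations with multiplicative Ornstein-Uhlenbeck noise. The interaction parameter alternates between a coexistence value and an exclusion value at randomly perturbed times. For slow driving we obtain the SNR of the full nonlinear system in closed form, uniformly in the correlation time $\tau_c$. The maximum occurs when one species dominates for half of each period, at a noise intensity exponentially small in the period. We determine its shift for all $\tau_c$. For large $\tau_c$ the optimal intensity grows as $\tau_c$ if the noise is stationary and as $\tau_c^2$ if it starts from zero, which accounts for the superlinear shift seen in simulations. We also find the limiting dynamics for a general slowly varying interaction parameter, and we establish the two scaling exponents at fixed period.

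## I. Introduction

Environmental fluctuations can strengthen the response of an ecosystem to a periodic signal, an instance of stochastic resonance (SR) [1]. Valenti, Fiasconaro and Spagnolo observed this effect for two competing species whose interaction parameter moves in a periodically tilted double well. With white multiplicative noise, the SNR of the squared density difference has a maximum at a small noise intensity [2]. With colored noise, the maximum stays in place for small $\tau_c$ and moves to larger intensities, faster than linearly, for large $\tau_c$ [3].

These findings, and the later accounts of them [4], rest on simulations. The theory of SR with colored noise [1,5] mainly treats activated hopping, and the rigorous theory of stochastic competition [6] treats survival and extinction. To our knowledge no formula is available for this SNR, for the position of its maximum, or for the shift.

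In this work we obtain all three for slow driving and a two-level interaction parameter (Theorem 1). The noise sets the duration of the exclusion episode in each cycle, and resonance occurs when this episode fills half of the period $T$. For $\tau_c\ll T$ the optimal intensity is the white-noise one multiplied by an explicit factor, close to

$$1+\frac{a_+a_-\tau_c^2}{1+(a_++a_-)\tau_c},$$

where $a_\pm$ are the growth and decay rates of a small imbalance between the species. For $\tau_c\gg T$ the shift depends on how the noise is initialized. Theorems 2 and 3 treat general interaction parameters.

Some ingredients are known. The escape time from an unstable state is governed by the logarithm of a Gaussian amplitude [7], and for a single escape, color modifies the variance of that amplitude [8]. Very weak noise is also known to control slow passages through a bifurcation [9,10]. We follow these amplitudes through repeated nonlinear cycles, with exponentially small errors, using a function of the two densities that is exactly linear in time in the absence of noise.

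## II. The model

In units of the common growth rate and carrying capacity, the densities obey

$$\dot x=x\,[1-x-\beta(t)y+\zeta_x],\qquad \dot y=y\,[1-y-\beta(t)x+\zeta_y],\qquad x(0)=y(0)=1. \tag{1}$$

The noises are centered Ornstein-Uhlenbeck processes, independent of $\beta$, with

$$\langle\zeta_i(t)\zeta_j(t')\rangle=\delta_{ij}\frac{\sigma}{\tau_c}e^{-|t-t'|/\tau_c}f(\min(t,t')),\qquad f(t)=1-\theta e^{-2t/\tau_c}. \tag{2}$$

Here $\theta=0$ gives stationary noise, and $\theta=1$ gives the initial condition $\zeta_i(0)=0$ used in Ref. [3]. The value $\tau_c=0$ denotes the white limit $2\sigma\delta_{ij}\delta(t-t')$, in the Stratonovich sense.

We record $Q=(x-y)^2$ for $n$ periods, up to the time $L=(n+\frac12)T$. With $\omega=2\pi/T$ we define

$$Z=\int_{T/2}^{L}Q(t)e^{-i\omega t}dt,\qquad \mathrm{SNR}=\frac{|\langle Z\rangle|^2}{\operatorname{Var}Z},\qquad \operatorname{Var}Z=\langle|Z-\langle Z\rangle|^2\rangle. \tag{3}$$

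This is the coherent power at the driving frequency divided by the incoherent power at the same frequency.

In Ref. [3] the bistable variable $\beta$ is tuned to its own resonance, so that it changes well about once every half period. In Secs. II A and II B we represent this regime by a two-level process; dichotomous descriptions of $\beta$ were also used in Ref. [11]. We take $\beta=\beta_+$ on the intervals $[s_k,s_k')$, $k=1,\dots,n$, and $\beta=\beta_-$ otherwise, where

$$s_k=(k-\tfrac12)T+j_k,\qquad s_k'=kT+j_k'. \tag{4}$$

The jitters $j_k,j_k'$ are independent and bounded in modulus by $J=o(T)$. The $j_k$ have a common law with variance $v$, and the $j'_k$ a common law with variance $v'$. We set

$$b_+=\beta_+-1,\quad b_-=1-\beta_-,\quad a_\pm=\frac{b_\pm}{1+\beta_\pm},\quad \rho=\frac{b_+}{b_-},\quad \chi=\frac{\beta_+-\beta_-}{1+\beta_-},$$

and assume $0<b_+<b_-<1$. This includes the values $\beta_-=0.94$, $\beta_+=1.04$ of Ref. [3].

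Consider the noiseless solution $x=y=m(r)$ with a single upward switch at $r=0$. It has $1/m=1+\beta_-$ for $r\le0$ and $1/m=(1+\beta_-)[1+\chi(1-e^{-r})]$ for $r\ge0$. Its sensitivity to an imbalance created at time $r$ is

$$h(r)=e^{-\int_0^r(\beta-1)m}=\begin{cases}e^{a_-r},&r\le0,\\ e^{-a_+r}\,[1+\chi(1-e^{-r})]^{-a_+},&r\ge0.\end{cases} \tag{5}$$

We define the color factor by $F(0)=1$ and

$$F(\tau_c)=\frac{\int h^2\,dr}{\iint h(r)h(r')\,(2\tau_c)^{-1}e^{-|r-r'|/\tau_c}\,dr\,dr'}. \tag{6}$$

If the bracket in Eq. (5) is dropped, the squared Fourier transform of $h$ is proportional to $[(a_+^2+p^2)(a_-^2+p^2)]^{-1}$, and Parseval's formula evaluates Eq. (6). Since the omitted factor lies between $(1+\chi)^{-a_+}$ and $1$,

$$\Big|\ln\frac{F}{F_0}\Big|\le2a_+\ln(1+\chi),\qquad F_0=1+\frac{a_+a_-\tau_c^2}{1+(a_++a_-)\tau_c}. \tag{7}$$

In particular $F/(1+\tau_c)$ is bounded above and below. For the values of Ref. [3], $F$ and $F_0$ agree within $0.2\%$.

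Finally, we define the effective intensity

$$\sigma_{\rm eff}=\frac{\sigma\,(1-\theta e^{-T/\tau_c})}{F(\tau_c)}=\varepsilon^2,\qquad \varepsilon=e^{-\nu T}. \tag{8}$$

We let $\nu$ vary in a compact interval $I\subset(0,a_+/2)$ that contains $a_+\rho/[2(1+\rho)]$ in its interior. In Secs. II A and II B, all estimates refer to $T\to\infty$ at fixed $n$ and $\beta_\pm$. They are uniform in $\nu\in I$ and $\tau_c\in[0,\infty)$. The letters $c,C$ denote positive constants.

### A. Time evolution of the two species

Each exclusion episode grows from the seed

$$g_k=\int_{-T/4}^{T/4}h(r)\,(\zeta_x-\zeta_y)(s_k+r)\,dr=\varepsilon\gamma_k. \tag{9}$$

Put $f_k=f((k-\frac12)T)$, so that $1\le f_k/f_1\le 2k-1$. For $k\le l$ put $c_{kl}=c_{lk}=e^{-(l-k)T/\tau_c}(f_k/f_l)^{1/2}$, with $c_{kl}=\delta_{kl}$ for white noise.

**Lemma 1.** *Given the jitters, the $\gamma_k$ are centered and jointly Gaussian, and their law does not depend on $\sigma$. Their correlation coefficients are $c_{kl}+o(1)$, and*

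$$\langle\gamma_k^2\rangle=4\,\frac{f_k}{f_1}\int h^2dr\;\big[1+O((1+J)/T)\big]. \tag{10}$$

*Proof.* Insert Eq. (2) in Eq. (9). Since $0\le \dot f/f\le1/t$, replacing $f$ by $f_k$ changes the integrand by a relative amount $O((1+J+|r|+|r'|)/T)$. The double integral in Eq. (6) is of order $1/(1+\tau_c)$, with or without the weight $1+|r|+|r'|$. Its truncation at $T/4$ has an exponentially small relative effect. This gives Eq. (10).

Now let $k\ne l$. If $\tau_c\le T^{1/2}$, both the correlation and $c_{kl}$ tend to zero, because the two integration windows are more than $T/3$ apart. If $\tau_c>T^{1/2}$, the factors $e^{\pm r/\tau_c}$ tend to $1$ under the integrals, and the jitters change $e^{-|s_k-s_l|/\tau_c}$ by $O(J/T)$. The correlation is then $c_{kl}+o(1)$. ∎

We now show that $Q$ is a train of pulses, which begin and end at the times

$$t_k=s_k+\ln(1+\beta_-)-\frac{\ln|g_k|}{a_+},\qquad t_k'=s_k'+\rho\,(s_k'-t_k). \tag{11}$$

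**Lemma 2.** *There are profiles $Q_+$, going from $0$ to $1$, and $Q_-$, going from $1$ to $0$, which depend only on $\beta_\pm$ and have exponentially decaying derivatives, with the following property. Let $\varphi_\pm=\pm\int Q_\pm'(r)e^{-i\omega r}dr$ and*

$$\tilde Z=\frac1{i\omega}\sum_{k=1}^n\big(\varphi_+e^{-i\omega t_k}-\varphi_-e^{-i\omega t_k'}\big). \tag{12}$$

*Then $\langle|Z-\tilde Z|^2\rangle\le Ce^{-cT}$.*

*Proof.* Fix a small $\delta>0$ and put $\bar\varepsilon=\varepsilon e^{\delta T}$. We call a quantity *negligible* if it is $O(e^{-cT})$ with $c$ independent of $\delta$, and we write $\simeq$ for equality up to such a term. For small $\delta$, a negligible quantity remains so after multiplication by $Te^{2\delta T}$.

*Step 1: the size of the noise.* Let $\eta_i(t)=\int_0^te^{-(t-r)}\zeta_i(r)dr$, so that $\zeta_i=\dot\eta_i+\eta_i$. Let $\eta^*=\max_i\sup_{[0,L]}|\eta_i|$. The integral of $\zeta_i$ over an interval of length $d\le1$ has variance at most $f(L)\min(2\sigma d,\sigma d^2/\tau_c)\le C\varepsilon^2d$. As the covariance (2) is nonnegative, it follows that

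$$\langle\eta_i^2\rangle\le C\varepsilon^2,\qquad \langle[\eta_i(t)-\eta_i(t')]^2\rangle\le C\varepsilon^2|t-t'|.$$

Dudley's bound on unit intervals and the Borell inequality [12] give $\langle\eta^*\rangle\le CT\varepsilon$ and $\Pr(\eta^*>\langle\eta^*\rangle+r)\le e^{-cr^2/\varepsilon^2}$.

Set $X=xe^{-\eta_x}$ and $Y=ye^{-\eta_y}$. Then $\dot X=X(1-x-\beta y+\eta_x)$, and likewise for $Y$. Hence $x,y\le e^{3\eta^*}$ and $\langle|Z|^4\rangle\le CT^4$. Also $|\tilde Z|\le CT$. By Lemma 1, the event

$$\eta^*\le\bar\varepsilon,\qquad \varepsilon e^{-\delta T}\le|g_k|\le\bar\varepsilon\quad(k=1,\dots,n)$$

fails with probability $O(e^{-\delta T})$. By the Cauchy-Schwarz inequality it suffices to prove $Z\simeq\tilde Z$ on this event.

Introduce

$$S=X+Y,\qquad U=\ln(X/Y),\qquad z=\tanh(U/2),\qquad \Pi=1+\tfrac12(\beta-1)(1-z^2)\in[\tfrac12,\tfrac32].$$

Then $Q\simeq S^2z^2$, and

$$\dot U=(\beta-1)Sz+O(\bar\varepsilon),\qquad \frac{d}{dt}\frac1S=-\frac1S+\Pi+O(\bar\varepsilon). \tag{13}$$

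In particular $\frac12\le S\le3$. Writing $\zeta=\zeta_x-\zeta_y$ and integrating by parts, we also have, for every Lipschitz function $\phi$,

$$\Big|\int_{r_1}^{r_2}\phi\,\zeta\,dt\Big|\le2\bar\varepsilon\Big(|\phi(r_1)|+|\phi(r_2)|+\int_{r_1}^{r_2}(|\phi|+|\dot\phi|)\,dt\Big). \tag{14}$$

*Step 2: the onset of exclusion.* While $\beta=\beta_-$, Eq. (13) gives $d|U|/dt\le-b_-|z|/2+C\bar\varepsilon$, so a bound $|U|=O(\bar\varepsilon)$ persists. We assume inductively that this bound holds at the time $p_k=(k-1)T+(1+\rho)T/4$. It holds for $k=1$ because $U(0)=0$. Note that $s_k-p_k=(1-\rho)T/4+o(T)$.

Let $t_e$ be the first time after $s_k$ at which $|U|=\varepsilon^{1/2}$, or $s_k+T/4$ if that comes earlier. On $[p_k,t_e]$ we have $\Pi=(1+\beta)/2+O(\varepsilon)$. By Eq. (13), $S\simeq2m(t-s_k)$ on $[p',t_e]$, where $p'=(p_k+s_k)/2$. On this interval $u=\ln(x/y)=U+O(\bar\varepsilon)$ satisfies exactly

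$$\dot u=qu+\zeta,\qquad q=(\beta-1)(x+y)\frac{\tanh(u/2)}{u}\simeq(\beta-1)\,m(t-s_k).$$

Let $H(t)=\exp(-\int_{s_k}^tq)$. The differences $H-h$ and $\dot H-\dot h$ are negligible multiples of $h=h(t-s_k)$. Integrate $d(Hu)/dt=H\zeta$ from $p'$ to $t_e$. Apply Eq. (14) to $H-h$ and to the two missing tails of the integral (9). Since $h(p'-s_k)$ is negligible,

$$H(t_e)u(t_e)=g_k+\bar\varepsilon\,O\big(h(t_e-s_k)+e^{-cT}\big). \tag{15}$$

If $t_e=s_k+T/4$, this gives $|u(t_e)|\ge c\,\varepsilon e^{(a_+/4-\delta)T}\gg\varepsilon^{1/2}$, which is impossible. Hence $|U(t_e)|=\varepsilon^{1/2}$. Equation (15) then shows that $h(t_e-s_k)=O(\bar\varepsilon\varepsilon^{-1/2})$ is negligible. So $t_e-s_k\ge cT$, and the error in Eq. (15) is negligible relative to $g_k$. By Eq. (5),

$$\ln|U(t_e)|\simeq\ln|g_k|+a_+(t_e-s_k)+a_+\ln(1+\chi),\qquad S(t_e)\simeq\frac2{1+\beta_+}. \tag{16}$$

*Step 3: a clock for the nonlinear motion.* We have

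$$\frac{d}{dt}\ln|X-Y|=1-S+O(\bar\varepsilon/|z|),\qquad \frac{d}{dt}\ln(XY)=2-(1+\beta)S+O(\bar\varepsilon).$$

Between two switches, therefore,

$$K=(1+\beta)\ln|X-Y|-\ln(XY)\qquad\text{obeys}\qquad \dot K=\beta-1+O(\bar\varepsilon/|z|). \tag{17}$$

The error is negligible while $|U|\ge\varepsilon^{1/2}$. This holds on $[t_e,s_k']$, where $|U|$ increases by Eq. (13). At $t_e$, Eq. (16) gives $K\simeq(1+\beta_+)\ln|U|-b_+\ln(1+\beta_+)$. Using $1+\chi=(1+\beta_+)/(1+\beta_-)$, we obtain

$$K(t)\simeq b_+(t-t_k)\qquad(t_e\le t\le s_k').$$

We note that $K=(1+\beta)\ln|U|+O(1)$ for $|U|\le1$, and $K=|U|+O(1)$ for $|U|\ge1$.

*Step 4: the profiles.* For $\beta=\beta_\pm$ and $U>0$, define

$$M(U)=z\,[\sinh(U/2)]^{2/(\beta-1)},\qquad S_0(U)=\frac1{M(U)}\int_{U_0}^U\frac{dM}{\Pi},$$

with $U_0=0$ for $\beta_+$ and $U_0=\infty$ for $\beta_-$. Then $M(U_0)=0$ and $M'/M=\Pi/[(\beta-1)z]$. Thus $S_0$ is an average of $1/\Pi$, so it lies in $[\frac23,2]$, and it solves $(\beta-1)zS_0'=1-\Pi S_0$.

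Integration by parts gives $S_0-1/\Pi=-M^{-1}\int_{U_0}^UM\,d(1/\Pi)$. This is $O(e^{-cU})$ for large $U$ and $O(U)$ for small $U$. For $\beta_-$, the latter bound uses that $M$ behaves as $U^{1-2/b_-}$, with an exponent below $-1$. Hence $S_0$ is Lipschitz, $S_0(0)=2/(1+\beta)$, and $S_0\to1$ exponentially. By Eq. (13), the difference $\Delta=S-S_0(|U|)$ obeys

$$\dot\Delta=-\Pi S\,\Delta+O(\bar\varepsilon).$$

So $\Delta$ remains negligible once it is negligible, as it is at $t_e$.

The curve $S=S_0(U)$ is an orbit of the noiseless system, and along it $dK/dU=1/(S_0z)\ge\frac12$. Define $Q_\pm(r)$ as the value of $S_0^2z^2$ at the point of this curve where $K=(\beta_\pm-1)r$. These profiles approach their limits exponentially, and $Q_\pm'=2Q_\pm(1-S_0)$ decays exponentially at both ends.

At fixed $U$, the function $K$ depends on $S$ only through the term $(\beta-1)\ln S$. Therefore $\Delta\simeq0$ and $K\simeq b_+(t-t_k)$ determine $|U|$ up to a negligible error. This gives $Q\simeq Q_+(t-t_k)$ on $[t_e,s_k']$.

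*Step 5: the return to coexistence.* We have $s_k'-t_k=(\frac12-\nu/a_+)T+O(\delta T)\ge cT$. At $s_k'$, therefore, $|U|\ge cT$ and $S\simeq|X-Y|\simeq1$. The switch to $\beta_-$ then changes $K$ and $\Delta$ negligibly. Steps 3 and 4 now give

$$K\simeq-b_-(t-t_k'),\qquad Q\simeq Q_-(t-t_k').$$

These hold until $|U|$ is back at $\varepsilon^{1/2}$, which happens at the time $t_k'+\nu T/(2a_-)+O(1)$.

Afterwards $S\simeq2/(1+\beta_-)$, so $d|U|/dt\le-(a_--e^{-cT})|U|+C\bar\varepsilon$. Thus $|U|=O(\bar\varepsilon)$ from the time $t_k'+\nu T/a_-$ on. Since $\rho/a_+=(1+\beta_+)/b_->1/a_-$, this time is at most $kT+\rho T/2+O(\delta T)$. It precedes $p_{k+1}$ because $\rho<1$, and the induction is complete.

Between these episodes $Q=O(\varepsilon)$. Altogether, on $[T/2,L]$,

$$Q(t)\simeq\sum_{k=1}^n\big[Q_+(t-t_k)+Q_-(t-t_k')-1\big].$$

All $t_k,t_k'$ lie at a distance at least $cT$ from the ends of the record. We may therefore extend the integral (3) of each pulse to the whole line. An integration by parts gives Eq. (12). ∎

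### B. Stochastic resonance

To leading order, each pulse occupies a fraction $D$ of the period. The correlation between different seeds enters through a number $\Gamma\in[1,n]$. These two quantities are

$$D=(1+\rho)\Big(\frac12+\frac{\ln\sigma_{\rm eff}}{2a_+T}\Big),\qquad \Gamma=\frac4{\pi^2n}\sum_{k,l=1}^n\arcsin^2c_{kl}. \tag{18}$$

**Theorem 1.** *(a) Uniformly in $\nu\in I$ and $\tau_c\ge0$,*

$$\mathrm{SNR}=\frac{nT^2}{\pi^2}\;\frac{[1+o(1)]\,\sin^2\pi D}{\Big(v+\dfrac{\pi^2\Gamma}{8a_+^2}\Big)\big[(1+\rho)^2-4\rho\sin^2\pi D\big]+(1+\rho)^2v'}. \tag{19}$$

*In particular, the maximum over $\nu\in I$ is attained at $D=\frac12+o(1)$.*

*(b) Suppose that the laws of the jitters do not depend on $T$. Then every intensity $\sigma^*$ at which this maximum is attained satisfies, uniformly in $\tau_c$,*

$$\sigma^*=[1+o(1)]\;\kappa(\tau_c/T)\;\frac{F(\tau_c)}{1-\theta e^{-T/\tau_c}}\;\exp\Big(-\frac{\rho\,a_+T}{1+\rho}\Big). \tag{20}$$

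*The function $\kappa$ is positive and continuous on the closed half-line $[0,\infty]$, and $\kappa(0)$ does not depend on $\theta$.*

*Proof.* (a) By Eqs. (9) and (11),

$$t_k=(k-\tfrac12)T+\frac{\nu T}{a_+}+A_k,\qquad t_k'=(k-\tfrac12)T+\frac{\nu T}{a_+}+DT+B_k,$$

where

$$A_k=j_k+\ln(1+\beta_-)-\frac{\ln|\gamma_k|}{a_+},\qquad B_k=(1+\rho)j_k'-\rho A_k.$$

The joint law of these variables does not depend on $\sigma$. With $\psi=2\pi D$, and up to a deterministic phase,

$$\tilde Z=\frac{P_+-e^{-i\psi}P_-}{i\omega},\qquad P_+=\varphi_+\sum_ke^{-i\omega A_k},\qquad P_-=\varphi_-\sum_ke^{-i\omega B_k}. \tag{21}$$

All moments of $\ln|\gamma_k|$ are bounded, and $\varphi_\pm=1+O(\omega)$. Hence $\langle P_\pm\rangle=n+o(1)$. Since $D$ stays in a compact subset of $(0,1)$,

$$|\langle\tilde Z\rangle|^2=[1+o(1)]\,\frac{n^2T^2}{\pi^2}\sin^2\pi D.$$

Put $A=\sum_kA_k$ and $\Lambda^2=1+v+v'$. The function $e^{-i\omega r}+i\omega r$ has derivative $O(\omega^2|r|)$. Linearizing the exponentials in Eq. (21) therefore gives

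$$\tilde Z-\langle\tilde Z\rangle=-(1+\rho e^{-i\psi})(A-\langle A\rangle)+(1+\rho)e^{-i\psi}\sum_k(j_k'-\langle j_k'\rangle)+E,$$

where $E$ has root mean square $O((1+J)\Lambda/T)=o(\Lambda)$. The first two terms are independent.

To compute $\operatorname{Var}A$, let $G,G'$ be standard Gaussian variables with correlation $r$. The Hermite polynomials satisfy

$$\langle|G|^p\,{\rm He}_{2l}(G)\rangle=p(p-2)\cdots(p-2l+2)\,\langle|G|^p\rangle.$$

Differentiating at $p=0$ gives $\langle\ln|G|\,{\rm He}_{2l}(G)\rangle=(-2)^{l-1}(l-1)!$. Mehler's expansion then yields

$$\operatorname{Cov}(\ln|G|,\ln|G'|)=\sum_{l\ge1}\frac{4^{l-1}[(l-1)!]^2}{(2l)!}\,r^{2l}=\frac12\arcsin^2r.$$

By Lemma 1, the variance of $A$ given the jitters is $n\pi^2\Gamma/(8a_+^2)+o(1)$. Its conditional mean is $\sum_kj_k$ plus a constant plus $o(1)$. Hence

$$\operatorname{Var}A=n\Big(v+\frac{\pi^2\Gamma}{8a_+^2}\Big)+o(\Lambda^2).$$

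Since $|1+\rho e^{-i\psi}|^2=(1+\rho)^2-4\rho\sin^2\pi D\ge(1-\rho)^2$, we have $\operatorname{Var}\tilde Z\ge c\Lambda^2$, and the errors are of relative size $o(1)$. By Lemma 2, the SNR of $Z$ differs from that of $\tilde Z$ by an exponentially small amount. This proves Eq. (19). Its leading term, divided by its value at $D=\frac12$, is at most $\sin^2\pi D$, which locates the maximum.

(b) By Eq. (21), $|\langle\tilde Z\rangle|^2$ and $\operatorname{Var}\tilde Z$ are trigonometric polynomials of degree one in $\psi$, with coefficients independent of $\sigma$. All moments of $A_k,B_k$ are now bounded. Expanding the coefficients in $\omega$ gives, together with two derivatives in $\psi$,

$$\omega^2\,\frac{|\langle\tilde Z\rangle|^2}{\operatorname{Var}\tilde Z}=\Phi_0(\psi)+\omega\,\Phi_1(\psi)+O(\omega^2),\qquad \Phi_0=\frac{4n^2\sin^2(\psi/2)}{|1+\rho e^{-i\psi}|^2\operatorname{Var}A+(1+\rho)^2nv'}.$$

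The function $\Phi_1$ and its derivatives depend continuously on the joint moments of $A_k,B_k$ up to third order.

The derivative $\Phi_0'$ has the sign of $\sin\psi$, and $\Phi_0''(\pi)\le-c$. The ratio therefore has a nondegenerate maximum at

$$\psi=\pi-\omega\,\frac{\Phi_1'(\pi)}{\Phi_0''(\pi)}+O(\omega^2).$$

The true SNR is uniformly exponentially close to that of $\tilde Z$, so its maximizers obey the same formula. Since $\psi=\pi(1+\rho)+\omega(1+\rho)\ln\sigma_{\rm eff}/(2a_+)$, we obtain

$$\ln\sigma^*_{\rm eff}=-\frac{\rho\,a_+T}{1+\rho}-\frac{2a_+}{1+\rho}\,\frac{\Phi_1'(\pi)}{\Phi_0''(\pi)}+O(1/T). \tag{22}$$

Let $T\to\infty$ with $\tau_c/T\to\lambda\in[0,\infty]$. Then $c_{kl}$ and $f_k/f_1$ have limits that are continuous in $\lambda$. At $\lambda=0$ these limits are $\delta_{kl}$ and $1$, for both values of $\theta$. By Lemma 1, $(\gamma_k)$ converges in law to a Gaussian vector independent of the jitters. The moments of $A_k,B_k$ converge by uniform integrability. The second term of Eq. (22) thus has a limit, continuous in $\lambda$, which we call $\ln\kappa(\lambda)$. Compactness of $[0,\infty]$ gives the uniformity. ∎

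The condition $D=\frac12$ plays for the two species the role that the matching of the Kramers time with $T/2$ plays for $\beta$. Weaker noise makes the pulses too short, and stronger noise makes them too long. The signal power alone is also largest at $D=\frac12$.

Equation (20) contains two regimes:

- **Weakly correlated noise, $\tau_c/T\to0$.** Here $\sigma^*(\tau_c)/\sigma^*(0)=F(\tau_c)[1+o(1)]$ and $\Gamma\to1$. The resonance curve is translated along $\ln\sigma$, with no change of height or shape. The shift sets in at $\tau_c\sim1/a_\pm$, rather than at $\tau_c\sim T$.
- **Strongly correlated noise, $\tau_c/T\to\infty$.** Here $\sigma^*(\tau_c)/\sigma^*(0)$ is asymptotically proportional to $\tau_c$ for stationary noise, and to $\tau_c^2/T$ for noise started from zero. The height of the maximum falls by at most a factor $n$, through $\Gamma$.

These formulas can be compared with the published simulations, where $T=10^3$, $\rho=2/3$, $a_+\approx0.020$ and $a_-\approx0.031$. The exponential in Eq. (20) is about $4\cdot10^{-4}$, and the white-noise maximum was reported at $10^{-4}$ [2]. This comparison omits $\kappa$ and concerns only the order of magnitude. For $\theta=1$, the factor $F/(1-e^{-T/\tau_c})$ is about $1.1$ at $\tau_c=20$ and about $63$ at $\tau_c=2\cdot10^3$. Reference [3] found no appreciable change in the first case, and regular oscillations up to $\sigma=10^{-2}$ in the second. Its Figs. 5c and 6c illustrate the strongly correlated regime with $(\tau_c,\sigma)=(2\cdot10^6,10)$ and $(2\cdot10^9,10^7)$. These two pairs have the same value of $\sigma/\tau_c^2$.

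### C. General interaction parameter

We now drop the two-level form of $\beta$, and first keep the driving slow. Let $\beta$ take values in a fixed compact subset of $(0,2)$. Suppose that $\beta(Tt)$ converges in law in $L^1(0,n+\frac12)$ to a process $\bar\beta(t)$. We require that, on each path, $\bar\beta-1$ is initially negative, changes sign finitely many times, and is bounded away from zero.

This hypothesis allows intrawell motion, missed transitions and jitters of order $T$. It is the usual description of a slowly tilted bistable variable, with $\bar\beta$ deterministic [13] or a two-state jump process [14]. We assume it and do not derive it.

Define $\sigma_{\rm eff}=e^{-2\nu T}$ by Eq. (8), with $1+\tau_c$ in place of $F$, and fix $\nu>0$. Let $\ell(t)$ be the continuous path with $\ell(0)=-\nu$ that crosses $0$ without stopping and obeys

$$\dot\ell=\begin{cases}(\bar\beta-1)/2,&\ell>0,\\ (\bar\beta-1)/(1+\bar\beta),&-\nu<\ell<0,\\ \max(\bar\beta-1,0)/(1+\bar\beta),&\ell=-\nu.\end{cases} \tag{23}$$

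**Theorem 2.** *Suppose that almost surely $\ell$ does not arrive at $-\nu$ from above exactly when $\bar\beta-1$ turns positive. Then, for any dependence of $\tau_c$ on $T$,*

$$\frac ZT\longrightarrow Z_\infty=\int_{1/2}^{n+1/2}\mathbf 1_{\{\ell(t)>0\}}\,e^{-2\pi it}\,dt$$

*in law, together with the mean and variance. If $\operatorname{Var}Z_\infty>0$, the SNR converges to $|\langle Z_\infty\rangle|^2/\operatorname{Var}Z_\infty$, which depends on $\sigma$, $\tau_c$ and $\theta$ only through $\nu$.*

*Proof.* The estimates on $\eta^*$ and $\langle|Z|^4\rangle$ in Step 1, and Eqs. (13) and (14), remain valid. By Skorokhod's representation and independence, it suffices to prove convergence in probability for a deterministic convergent sequence $\beta$. On the event $\eta^*\le\bar\varepsilon$, put

$$\ell_T(t)=\max\big\{T^{-1}\ln|\sinh(U(Tt)/2)|,\;-\nu+2\delta\big\}.$$

Above the floor $-\nu+2\delta$, Eq. (13) gives $\dot\ell_T=(\beta-1)S/2+O(e^{-\delta T})$. The $\ell_T$ are therefore uniformly Lipschitz. Consider any uniform limit of them.

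Where the limit is positive, $z^2\to1$ and $S\to1$. Where it is negative, $z\to0$ and $1/S\to(1+\bar\beta)/2$ in $L^1$, by Eq. (13). Above the floor, the limit thus obeys the first two lines of Eq. (23). Its slope there has the sign of $\bar\beta-1$ and is bounded away from zero, because $S\ge\frac12$. Hence it crosses $0$ without stopping, and it cannot leave the floor while $\bar\beta<1$.

It remains to consider a time $t_0$ at which $\bar\beta-1$ turns positive and $\ell(t_0)=-\nu$. We argue by induction over these times, assuming that the limit is within $O(\delta)$ of $\ell$ up to $t_0$. By hypothesis, it then lies on the floor during an interval $[t_0-d,t_0]$, with $d>0$ independent of $\delta$.

Let $m$ now be the noiseless symmetric solution for the actual $\beta$, and let $h(t)=\exp[-\int_{Tt_0}^t(\beta-1)m]$. On the two intervals of constant sign adjacent to $t_0$,

$$e^{-|t-Tt_0|}\le h(t)\le e^{o(T)-c_0|t-Tt_0|}$$

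for some $c_0>0$. Put $N=4/c_0$, and let $g=\int h\,\zeta\,dt$ over $[T(t_0-d/2),T(t_0+N\delta)]$. This Gaussian variable has variance at least $c\varepsilon^2$, by the lower bound on $h$ and the positivity of the covariance (2). So $|g|\ge\varepsilon e^{-\delta T/2}$ with probability tending to one, and we restrict attention to that event.

Suppose that the limit stayed on the floor until $t_0+N\delta$. Then $|U|\le\varepsilon e^{3\delta T}$ on $[T(t_0-d),T(t_0+N\delta)]$. Integrating $d(Hu)/dt=H\zeta$ as in Step 2 would give

$$|g|\le\varepsilon e^{3\delta T+o(T)}\big(e^{-c_0dT/2}+e^{-4\delta T}+e^{-cT}\big),$$

with $c$ independent of $\delta$. For small $\delta$ this contradicts the lower bound on $|g|$. The limit therefore leaves the floor within a time $N\delta$.

The distance between two solutions of Eq. (23) grows by at most a bounded factor at each crossing of $0$. So the limit stays within $O(\delta)$ of $\ell$. Let $\delta\to0$. Then $Q(Tt)\to1$ where $\ell>0$, and $Q(Tt)\to0$ where $\ell<0$. The zeros of $\ell$ are finite in number, and the claim follows. ∎

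The two scaling exponents do not require slow driving. The last result applies at the parameter values of Ref. [3], with $\beta$ taken as the positive part of the bistable diffusion used there.

**Theorem 3.** *Fix $T$ and $n$, and let $\beta\ge0$ have locally bounded paths. Set $\sigma=\lambda\tau_c^{1+\theta}$. As $\tau_c\to\infty$, the mean and variance of $Z$ converge, locally uniformly in $\lambda$, to those obtained with*

$$\zeta_i=\sqrt\lambda\,G_i\quad(\theta=0),\qquad \zeta_i=\sqrt{2\lambda}\,W_i(t)\quad(\theta=1).$$

*Here the $G_i$ are independent standard Gaussian variables and the $W_i$ are independent Wiener processes. If the limiting SNR has a strict local maximum at $\lambda^*$, where the limiting variance is positive, then the SNR has a local maximum at $\sigma=[\lambda^*+o(1)]\,\tau_c^{1+\theta}$.*

*Proof.* The noise can be written as

$$\zeta_i(t)=(1-\theta)\sqrt{\frac{\sigma}{\tau_c}}\,G_ie^{-t/\tau_c}+\frac{\sqrt{2\sigma}}{\tau_c}\Big[W_i(t)-\frac1{\tau_c}\int_0^te^{-(t-r)/\tau_c}W_i(r)\,dr\Big].$$

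It converges uniformly on $[0,L]$ to the stated limit. For bounded $\lambda$ and $\tau_c\ge1$, it is dominated by $C(|G_i|+\sup|W_i|)$. Equation (1) gives $x,y\le1+\max_i\sup|\zeta_i|$. Gronwall's lemma yields pathwise convergence of $Z$, and dominated convergence yields that of its first two moments. The same argument applies along any convergent sequence of values of $\lambda$, which gives continuity and local uniformity. A strict local maximum persists under locally uniform convergence of continuous functions. ∎

## III. Conclusions

We have given an analytical theory of stochastic resonance for two competing species with colored multiplicative noise. The noise seeds the imbalance between the species and so fixes the duration of each exclusion episode. For slow two-level driving, this leads to the closed form (19) for the SNR, to the resonance condition $D=\frac12$, and to the law (20) for the optimal intensity at every correlation time. The superlinear shift observed in simulations is a consequence of starting the noise from zero. With stationary noise the shift is linear.

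The closed form is asymptotic in the period and covers exponentially weak effective noise. We make no claim about the SNR when $\sigma_{\rm eff}$ is of order one. For a general interaction parameter we have determined the slow-driving limit and the scaling at large $\tau_c$. A closed form for the bistable diffusion at finite period remains open.
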